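# One-shot distributed regression with any number of machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divide-and-conquer kernel ridge regression is rate optimal only when the number of machines is limited. We ask whether this limit belongs to the problem or to the averaging rule. If the regression function lies in the reproducing kernel Hilbert space, there is no limit. For every bounded kernel, unknown design and number of machines, one round of short messages attains the centralized rate. For rougher targets the limit is real: beyond the known threshold, every one-round protocol needs polynomially longer messages. For Gaussian linear regression with unknown covariance we find a transition at $n=d$ samples per machine. Above it, $d$ numbers per machine suffice. Below it, the centralized rate requires $\Omega(nd)$ bits per machine.

## 1. Setting and previous results

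Each of $s$ machines holds $n$ independent copies of $(X,Y)$. Put $N=ns$ and $f(x)=\mathbb E[Y\mid X=x]$. The law of $X$ is unknown.

In a **$B$-bit one-shot protocol**, all parties share a random seed $\omega$, independent of the data. Machine $j$ sends a message $M_j\in\{0,1\}^B$ computed from its data and $\omega$. A center then outputs any function $\hat f$. The risk is $\mathbb E\|\hat f-f\|^2$. Unmarked norms of functions are those of $L^2(P_X)$.

Let $K$ be a known measurable kernel with $K(x,x)\le1$ and separable RKHS $\mathcal H$. Let $L$ be its integral operator on $L^2(P_X)$. Write $V_\lambda=V+\lambda I$ for any operator $V$, and let $\mathcal N(\lambda)=\operatorname{tr}LL_\lambda^{-1}$.

Fix $r>0$ and $0<\gamma\le1$ with $2r+\gamma>1$. The standard class $\mathcal P(r,\gamma)$ consists of the laws satisfying
$$\mathbb E[Y^2\mid X]\le C_0,\qquad \mathcal N(\mu)\le C_0\mu^{-\gamma}\ \ (\mu>0),\qquad f=L^rg\ \text{ with }\ \|g\|\le C_0 .$$
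The case $r=1/2$ means $f\in\mathcal H$. Set
$$\lambda_*=N^{-1/(2r+\gamma)},\qquad d_*=\lambda_*^{-\gamma},\qquad s_*=N\lambda_* .$$
The optimal centralized rate is $\lambda_*^{2r}=d_*/N$ [6, 12], and $d_*$ is the effective dimension.

**Upper bounds.** Zhang, Duchi and Wainwright [23] showed that averaging local ridge estimates is optimal when $s$ is not too large. Shang and Cheng [20] and Liu, Shang and Cheng [15] asked how large $s$ can be. For splines with regular designs they obtained $s\approx N/d_*$, which is sharp for averaging up to a logarithm.

For general kernels and $1/2\le r\le1$, the range $s\le N^{(2r-1)/(2r+\gamma)}$ of [13, 17] was enlarged to almost $s_*$ by Lin and Cevher [12] and by Lin, Wang and Zhou [14]. The paper [12] also covers $r<1/2$. For large $r$ the known ranges saturate; see [12, 17] and the recent work [16]. Restrictions on $s$ have also been relaxed using unlabeled data [7] or further rounds [14, 16].

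Averaged ridge regression cannot pass $s_*$ in general. Take the linear kernel, $r\ge1/2$ and $n\ge2$. Let $X=1$ with probability $1/n$ and $X=0$ otherwise, and let $Y=n^{1/2-r}X$. Each local estimate of $f(1)$ is at most $f(1)$, and is zero with probability at least $1/4$. The risk is therefore at least $n^{-2r}/16$.

**Lower bounds.** The statistical communication bounds of [3, 5, 21, 22, 24] for regression and mean estimation do not exploit an unknown design. They force at most about one bit per effective parameter per machine. Arjevani and Shamir [1] prove a quadratic one-round bound, but for adversarially chosen local objectives rather than i.i.d. data.

## 2. New results

**Theorem 1 (no limit on the number of machines).** For every kernel as above and all large $N$, there is a one-shot protocol with
$$\sup_{\mathcal P(r,\gamma)}\mathbb E\|\hat f-f\|^2\le C\,N^{-2r/(2r+\gamma)}$$
in each of the following cases. The constants depend only on $r,\gamma,C_0$.

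- (a) $r\ge1/2$ and **every** $1\le s\le N$, with $B=O(s_*\log^2N)$. For $r=1/2$ this is $B=O(d_*\log^2N)$.
- (b) $r<1/2$ and $s\le s_*$, with $B=O(d_*\log N)$.

The fitted model has $p$ coefficients, and each message consists of $O(\log N)$ vectors of length $p$. By comparison, a local covariance matrix has $p^2$ entries and the local feature vectors have $np$. No unlabeled data or eigenfunction assumptions are used, and the rate has no logarithmic loss.

**Theorem 2 (a barrier for all protocols).** Let $K$ be the linear kernel on the unit ball of $\ell^2$. Let $C_0$ be a sufficiently large constant and $r\le1/2$. Suppose $n=N^{\nu+o(1)}$ with $0<\nu<1/(2r+\gamma)$, and
$$B\le d_*\,n^{1-2r}N^{-\varepsilon}\quad\text{for some }\varepsilon>0 .$$
Then there is $c>0$ such that, for large $N$, every $B$-bit one-shot protocol has
$$\sup_{\mathcal P(r,\gamma)}\mathbb E\|\hat f-f\|^2\ge N^{-2r/(2r+\gamma)+c}.$$

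The condition on $\nu$ says that $s$ lies polynomially between $s_*$ and $N$. Theorem 2 has two consequences in this range.

- For $f\in\mathcal H$, the setting of [15, 23], the message length in Theorem 1 is optimal up to a factor $N^{o(1)}$.
- For $r<1/2$, messages of $d_*N^{o(1)}$ bits cannot attain the optimal rate, although they do for $s\le s_*$. So the Lin–Cevher threshold is information-theoretic.

For the third result, let $\mathcal G(d,\kappa)$ be the class of centered Gaussian laws of $(X,Y)\in\mathbb R^d\times\mathbb R$ with $\mathbb EY^2\le1$ and $\kappa^{-1}I\preceq\operatorname{Cov}X\preceq\kappa I$.

**Theorem 3 (linear regression).** For each $\varepsilon\in(0,1)$ there are $c,C>0$ such that, if $d,\kappa\ge C$ and $n\le(1-\varepsilon)d$, every $B$-bit one-shot protocol has
$$\sup_{\mathcal G(d,\kappa)}\mathbb E\|\hat f-f\|^2\ \ge\ c\,\min\Big\{1,\ \frac{d^2}{s\,(B+n^2/\kappa)}\Big\}.$$

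Suppose $N/d\to\infty$, and either $\kappa\to\infty$ arbitrarily slowly or $n=o(d)$. Then the centralized risk $O(d/N)$ requires $B=\Omega(nd)$. The following standard estimators show what this means.

- If $n\ge(1+\varepsilon)d$, averaging local least squares uses $d$ numbers per machine and has risk at most $d/(s(n-d-1))=O(d/N)$.
- If $\operatorname{Cov}X$ is known, sending $\sum_iY_iX_i$ gives risk $O(d/N)$ for every $n$.
- Forwarding $k\le n$ raw samples per machine gives risk at most $d/(sk-d-1)$ when $sk>d+1$.

Thus, in the setting of Theorem 3 with $\max(d,n^2/\kappa)\le B\le nd$, forwarding raw samples is optimal up to the number of bits used per real number.

**Scope.** We treat estimation, with shared randomness and known $r,\gamma$. We do not determine the optimal message length for $r>1/2$, or prove that Theorem 2 is tight for $r<1/2$. Theorem 1 does not depend on the dimension of $X$; when both that dimension and $n$ are small, raw data may be cheaper to send.

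## 3. The protocol and the proof of Theorem 1

Rescale $Y$ so that $\mathbb E[Y^2\mid X]\le1$. Choose $\lambda\in[1/N,1]$, an integer $\ell\ge1$, and $p=qk\le N$, where $q$ is an integer and $k=\lceil14\log N\rceil$.

### 3.1 The protocol

The seed supplies independent centered Gaussian processes $g_1,\dots,g_p$ with covariance $K$. They can be realized as series in an orthonormal basis of $\mathcal H$ with standard normal coefficients. Put
$$\tilde z(x)=p^{-1/2}(g_1(x),\dots,g_p(x))^\top .$$
Let $P_1,\dots,P_q$ be the projections of $\mathbb R^p$ onto consecutive blocks of $k$ coordinates. Define $z(x)=\tilde z(x)$ if $\|P_j\tilde z(x)\|^2\le4/q$ for every $j$, and $z(x)=0$ otherwise. Then $\|z(x)\|^2\le4$. Write $z_i=z(X_i)$.

**Few machines ($n\lambda\ge8$).** With $\eta=1/(n\lambda)$ and $w_0=0$, each machine makes one pass
$$w_i=w_{i-1}+\eta z_i(Y_i-z_i^\top w_{i-1}).$$
It sends the average $\bar w$ of the $w_i$ with $\lceil n/2\rceil\le i\le n$. The center averages the messages to obtain $\hat w$.

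**Many machines ($n\lambda<8$).** Form $q$ disjoint groups of $\lfloor s/q\rfloor$ machines. Group $j$ holds a set $I_j$ of $m=n\lfloor s/q\rfloor$ samples. Every machine sends its sum of $Y_iz_i$. A machine in group $j$ also sends the $k$ nonzero columns of its sum of $z_iz_i^\top P_j$. The center forms
$$\hat b=\frac1N\sum_{i=1}^NY_iz_i,\qquad \hat\Sigma=\sum_{j=1}^q\frac1m\sum_{i\in I_j}z_iz_i^\top P_j .$$
It computes $\hat w_t=(\hat\Sigma+\lambda I)^{-1}(\hat b+\lambda\hat w_{t-1})$ from $\hat w_0=0$ and sets $\hat w=\hat w_\ell$. If the matrix is singular, it sets $\hat w=0$.

In both cases the output $\hat f(x)$ is $z(x)^\top\hat w$, clipped to $[-1,1]$.

Each column of $\hat\Sigma$ uses only about $N/q$ samples, and $\hat\Sigma$ is not symmetric. However, the errors in different blocks are independent. For a fixed vector $w$ of bounded norm, this makes $\hat\Sigma w$ as accurate as $\hat b$; see (5).

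We borrow random features from [19] and its predecessors, and tail averaging from [9, 18]. The rows of a debiasing matrix are divided among machines in [11].

**Theorem 4.** There is an absolute constant $C_1\ge8$ with the following property. Suppose $N\ge C_1$ and $p\ge C_1(\mathcal N(\lambda)+\log^4N)$. If $n\lambda<8$, suppose also that $p\le N\lambda/C_1$. Put $\mathcal B=\lambda\langle f,L_\lambda^{-1}f\rangle$. Then
$$\mathbb E\|\hat f-f\|^2\lesssim\|\lambda^\ell L_\lambda^{-\ell}f\|^2+\Big(\frac{\mathcal N(\lambda)}p+\frac1{N\lambda}\Big)\mathcal B+\frac{\mathcal N(\lambda)+1}N. \tag{1}$$
This remains true when each transmitted number is rounded to $O(\log N)$ bits. The implied constants, here and in the proof, depend only on $\ell$.

We use two published inequalities, with absolute constants $C$.

**(KL)** [10]. Let $\hat V$ be the sample covariance of $p$ independent centered Gaussian vectors in a separable Hilbert space, with covariance $V\preceq I$. For $t\ge1$ put $\theta=(\operatorname{tr}V+t)/p$. Then $\|\hat V-V\|\le C(\sqrt\theta+\theta)$ with probability at least $1-e^{-t}$.

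**(BvH)** [2, 4]. Let $H$ be a sum of independent centered $p\times p$ random matrices, each of norm at most $R_0$. Put
$$\sigma_0^2=\max(\|\mathbb EHH^\top\|,\|\mathbb EH^\top H\|),\qquad v_0^2=\sup_{\|U\|_F=1}\mathbb E\langle U,H\rangle^2.$$
For $t\ge1+\log(2p)$, we have $\|H\|\le C(\sigma_0+(v_0+R_0)t^2)$ with probability at least $1-2pe^{-t}$. This is [4, Corollary 2.7 and (1.4)], applied to the self-adjoint dilation and simplified by Young's inequality.

### 3.2 The features

Define $S,\tilde S:\mathbb R^p\to L^2(P_X)$ by $Sw=z^\top w$ and $\tilde Sw=\tilde z^\top w$. Put
$$\Sigma=S^*S,\qquad b=S^*f,\qquad \mathcal N_z=\operatorname{tr}\Sigma\Sigma_\lambda^{-1},$$
$$L_z=SS^*,\qquad \tilde L=\tilde S\tilde S^*,\qquad R=\lambda(L_z+\lambda I)^{-1}.$$

**Lemma 5.** We have $\mathbb E\mathcal N_z\le\mathcal N(\lambda)$. There is an event $\Omega$, determined by the seed, with $\mathbb P(\Omega^c)\lesssim1/N$, such that
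$$\min_u\{\|f-Su\|^2+\lambda\|u\|^2\}\le2\mathcal B\quad\text{on }\Omega, \tag{2}$$
$$\mathbb E\big[\|R^\ell f\|^2\mathbf 1_\Omega\big]\lesssim\|\lambda^\ell L_\lambda^{-\ell}f\|^2+\mathcal N(\lambda)\mathcal B/p+N^{-2}. \tag{3}$$

*Proof.* The operator $\tilde L$ is the sample covariance of the $g_i$, so $\mathbb E\tilde L=L$. Also $\Sigma\preceq\tilde S^*\tilde S$. The first claim follows because $V\mapsto\operatorname{tr}VV_\lambda^{-1}$ is increasing and concave.

Since $\mathbb P(\chi_k^2>4k)\le e^{-0.8k}$, we have $\mathbb P(z(x)\ne\tilde z(x))\le N^{-10}$ for every $x$. As $\mathbb E\|\tilde z(x)\|^4\le3$, Cauchy–Schwarz gives $\mathbb E\|S-\tilde S\|_{\rm HS}^2\le\sqrt3N^{-5}$. By Markov's inequality and $\|S\|\le2$, we get $\|L_z-\tilde L\|\le N^{-2}$ with probability $1-O(1/N)$.

By (KL), $\|L_\lambda^{-1/2}(\tilde L-L)L_\lambda^{-1/2}\|\le1/4$ with probability at least $1-1/N$. Let $\Omega$ be the intersection of these two events. On $\Omega$ we have $L_z+\lambda I\succeq L_\lambda/2$. The minimum in (2) equals $\langle f,Rf\rangle$, which proves (2).

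Put $\bar R=\lambda L_\lambda^{-1}$ and $h_t=L_\lambda^{-1}\bar R^tf$. These functions are deterministic, with $\|h_t\|\le N$ and $\langle h_t,Lh_t\rangle\le\mathcal B/\lambda$. The resolvent identity gives
$$R^\ell f-\bar R^\ell f=\sum_{t=0}^{\ell-1}R^{\ell-t}(L-L_z)h_t .$$
On $\Omega$, $R^2\preceq R\preceq2\lambda L_\lambda^{-1}$. So the $t$-th term has norm at most $\sqrt{2\lambda}\,\|L_\lambda^{-1/2}(L-\tilde L)h_t\|+1/N$. By Gaussian fourth moments,
$$\mathbb E\|L_\lambda^{-1/2}(L-\tilde L)h_t\|^2\le\frac1p\mathbb E\big[\|L_\lambda^{-1/2}g_1\|^2\langle g_1,h_t\rangle^2\big]\le\frac{3\mathcal N(\lambda)\mathcal B}{p\lambda}.$$
This proves (3). ∎

In the next two subsections we fix a seed in $\Omega$ and take expectations over the data.

### 3.3 Few machines

Write $w_i=w_{i-1}+\eta(b-\Sigma w_{i-1})+\eta\xi_i$, where the $\xi_i$ are martingale differences. Solving this recursion gives
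$$f-S\,\mathbb E\bar w=\psi(L_z)f,\qquad \bar w-\mathbb E\bar w=\sum_{i=1}^nF_i(\Sigma)\xi_i.$$
Here $\psi(t)$ and $F_i(t)$ are the averages, over $\lceil n/2\rceil\le j\le n$, of $(1-\eta t)^j$ and $\eta(1-\eta t)^{j-i}\mathbf 1_{j\ge i}$ respectively. For $t\in[0,4]$,
$$0\le\psi(t)\le e^{-t/(2\lambda)}\lesssim\Big(\frac\lambda{t+\lambda}\Big)^\ell,\qquad 0\le F_i(t)\le\frac2n\min\Big(\frac1t,\frac1\lambda\Big)\le\frac4{n(t+\lambda)}.$$
The machines are independent, so
$$\mathbb E\|S\hat w-f\|^2\lesssim\|R^\ell f\|^2+\frac1{Nn}\sum_{i=1}^n\mathbb E\|\Sigma_\lambda^{-1/2}\xi_i\|^2 .$$
By linearity, split $w_i=w_i'+w_i''$ and $\xi_i=\xi_i'+\xi_i''$. The two parts come from the labels $Y_i-f(X_i)$ and $f(X_i)$ respectively.

*Noise part.* We show by induction that $\mathbb Ew_i'w_i'^\top\preceq I/4$. If this holds at step $i-1$, then
$$\mathbb E[(Y_i-f(X_i)-z_i^\top w'_{i-1})^2\mid X_i]\le2,$$
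so $\mathbb E\xi_i'\xi_i'^\top\preceq2\Sigma$. Since $\eta\le1/8$,
$$\mathbb Ew_i'w_i'^\top\preceq\tfrac14(I-\eta\Sigma)^2+2\eta^2\Sigma\preceq\tfrac14I .$$
In particular, $\mathbb E\|\Sigma_\lambda^{-1/2}\xi_i'\|^2\le2\mathcal N_z$ for all $i$.

*Signal part.* Put $a_i=\mathbb E\|f-Sw''_{i-1}\|^2$. Then $\mathbb E\|\Sigma_\lambda^{-1/2}\xi_i''\|^2\le4a_i/\lambda$. For any $u$, expand the square and use $2x(x-x')\ge x^2-x'^2$ to get
$$\mathbb E\|w_i''-u\|^2\le\mathbb E\|w_{i-1}''-u\|^2-(\eta-4\eta^2)a_i+\eta\|f-Su\|^2 .$$
Summing over $i$ and using (2) gives $\sum_ia_i\le4n\mathcal B$.

Together these bounds yield
$$\mathbb E\|S\hat w-f\|^2\lesssim\|R^\ell f\|^2+\frac{\mathcal N_z}N+\frac{\mathcal B}{N\lambda}. \tag{4}$$

### 3.4 Many machines

Here $s>N\lambda/8\ge q$, so $m\ge N/(2q)$. Put $a=\Sigma_\lambda^{-1/2}z(X)$. Then
$$\mathbb Eaa^\top\preceq I,\qquad \mathbb E\|a\|^2=\mathcal N_z\le p,\qquad \|a\|^2\le4/\lambda.$$
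By independence, $\mathbb E\|\Sigma_\lambda^{-1/2}(\hat b-b)\|^2\le\mathcal N_z/N$. Likewise, for every fixed $w$,
$$\mathbb E\|\Sigma_\lambda^{-1/2}(\hat\Sigma-\Sigma)w\|^2\le\frac1m\sum_{j}\mathbb E\big[\|a\|^2(z^\top P_jw)^2\big]\le\frac{4\mathcal N_z}{mq}\sum_j\|P_jw\|^2\le\frac{8\mathcal N_z\|w\|^2}N. \tag{5}$$

*Stability.* Let $H=\lambda^{-1/2}\Sigma_\lambda^{-1/2}(\hat\Sigma-\Sigma)$. It is the centered sum of the independent matrices
$$T_i=\frac{\Sigma_\lambda^{-1/2}z_i\,(P_jz_i)^\top}{m\sqrt\lambda},\qquad i\in I_j.$$
We bound the parameters in (BvH) using $\|P_jz\|^2\le4/q$. First,
$$\Big\|\sum_i\mathbb ET_iT_i^\top\Big\|\le\frac4{m\lambda}\le\frac{8q}{N\lambda},\qquad \Big\|\sum_i\mathbb ET_i^\top T_i\Big\|\le\frac{4\mathcal N_z}{mq\lambda}\le\frac{8p}{N\lambda}.$$
The second bound uses that this sum is block diagonal. Next,
$$v_0^2\le\sup_{\|U\|_F=1}\frac4{mq\lambda}\sum_j\mathbb E\|P_jU^\top a\|^2\le\frac8{N\lambda},\qquad R_0\le\frac8{m\lambda\sqrt q}\le\frac{16}{\sqrt{N\lambda}} .$$
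Apply (BvH) with $t=3\log N$. On an event $\Omega'$ of probability at least $1-1/N$,
$$\|H\|\le C\sqrt{(p+\log^4N)/(N\lambda)}\le1/2,$$
provided $C_1$ is large. On $\Omega'$, the matrix
$$\Sigma_\lambda^{-1/2}(\hat\Sigma+\lambda I)\Sigma_\lambda^{-1/2}=I+H\sqrt\lambda\,\Sigma_\lambda^{-1/2}$$
has an inverse of norm at most $2$.

*Error.* Define $w_0^\circ=0$ and $w_t^\circ=\Sigma_\lambda^{-1}(b+\lambda w_{t-1}^\circ)$. Then $f-Sw_t^\circ=R^tf$ and $\|w_t^\circ\|\le t\|w_1^\circ\|$. Since $w_1^\circ$ is the minimizer in (2), $\|w_1^\circ\|^2\le2\mathcal B/\lambda$.

The errors $\delta_t=\hat w_t-w_t^\circ$ satisfy
$$(\hat\Sigma+\lambda I)\delta_t=(\hat b-b)-(\hat\Sigma-\Sigma)w_t^\circ+\lambda\delta_{t-1}.$$
Hence, on $\Omega'$,
$$\|\Sigma_\lambda^{1/2}\delta_t\|\le2\|\Sigma_\lambda^{-1/2}(\hat b-b)\|+2\|\Sigma_\lambda^{-1/2}(\hat\Sigma-\Sigma)w_t^\circ\|+2\|\Sigma_\lambda^{1/2}\delta_{t-1}\|.$$
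Iterating $\ell$ times and applying (5),
$$\mathbb E\big[\|S\hat w-f\|^2\mathbf 1_{\Omega'}\big]\lesssim\|R^\ell f\|^2+\frac{\mathcal N_z}N\Big(1+\frac{\mathcal B}\lambda\Big). \tag{6}$$

### 3.5 Completing the proofs

Since $|f|\le1$, clipping does not increase the loss and makes it at most $4$. The exceptional events therefore cost $O(1/N)$. Average (4) or (6) over the seed and use Lemma 5. In the second case use also $N\lambda\ge p$. This proves (1).

With probability at least $1-1/N$, all $|Y_i|\le N$, and then all transmitted numbers are at most $N^3$ in absolute value. On $\Omega'$ we have $\|(\hat\Sigma+\lambda I)^{-1}\|\le2N$. So rounding to a grid of mesh $N^{-c}$, for a large $c=c(\ell)$, changes $\hat w$ by at most $1/N$. This proves Theorem 4.

For Theorem 1 take $\ell=\lceil r\rceil$. The source condition gives
$$\|\lambda^\ell L_\lambda^{-\ell}f\|^2=O(\lambda^{2r}),\qquad \mathcal B=O(\lambda^{\min(2r,1)}).$$

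In case (a), take $\lambda=C_2\lambda_*$ with a large constant $C_2$. Then $N\lambda/\mathcal N(\lambda)\ge C_2/C_0$, so an admissible $p\asymp N\lambda$ exists. The bound (1) becomes $O(\lambda_*^{2r}+d_*/N)$. Each message has at most $p(k+1)$ numbers.

In case (b), take $\lambda=8\lambda_*$, so that $n\lambda\ge8$, and take $p$ of the order of a large constant times $d_*$. Again (1) is $O(\lambda_*^{2r})$. Each message has $p$ numbers. ∎

## 4. A Gaussian lower bound

Theorems 2 and 3 follow from one construction. The statistic that a machine ought to send is a weighted sum of its samples. The weights depend on a direction $\alpha$ that the machine cannot learn from its own data. We show that, given the local data, the weights are spread over all directions of $\mathbb R^n$. Then we apply the Fisher information method of [3].

Fix integers $d_1\ge n+3$ and $d_2\ge1$, and reals $0<\rho\le1\le A$. Let $\alpha\in\mathbb R^{d_1}$, and let $\Gamma=(W,\beta)\in\mathbb R^{d_2\times(d_1+1)}$ have last column $\beta$. Put $a=(-\alpha,\rho)$. Let $P_{\alpha,\Gamma}$ be the law of $(u,y,v)$, where
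$$\zeta=(u,y)\sim N\big(0,(I+aa^\top)^{-1}\big),\qquad v=\Gamma\zeta+e,$$
and $e\sim N(0,I_{d_2})$ is independent of $\zeta$. The covariate is $(u,v)$ and the response is $y$. Both $y$ and $a^\top\zeta$ have variance at most one.

The density is proportional to
$$\exp\Big\{-\tfrac12\big(\|u\|^2+y^2+(\rho y-\alpha^\top u)^2+\|v-Wu-\beta y\|^2\big)\Big\}.$$
Completing the square in $y$ shows that its conditional variance is at most one, and that
$$f(u,v)=\frac{\rho\,\alpha^\top u+\beta^\top(v-Wu)}{1+\rho^2+\|\beta\|^2}. \tag{7}$$

**Proposition 6.** There are absolute constants $c_3,C_3>0$ with the following property. Suppose
$$0<\Delta\le c_3\min\Big\{\rho^2,\ \frac{\rho^2d_2^2}{sB},\ \frac{A\,d_2(d_1-n-2)}{sn^2}\Big\}. \tag{8}$$
For every $B$-bit one-shot protocol there are $\alpha$ and $\Gamma$ with
$$\|\alpha\|^2\le2A,\qquad\|W\|^2\le A(1+d_1/d_2),\qquad\|\beta\|^2\le C_3\Delta\le1, \tag{9}$$
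such that, with probability at least $10^{-3}$ over the data and the seed,
$$P_{\alpha,\Gamma}\big(|\hat f-f|>\sqrt\Delta/20\big)\ge1/4. \tag{10}$$
The probability in (10) is over a fresh covariate.

*Proof.* Put $\rho'=\rho A/(1+A)\ge\rho/2$ and $h=(-\alpha/\rho',1)$. We study the perturbations $\Gamma+th^\top$, $t\in\mathbb R^{d_2}$, which move $\beta$ to $\beta+t$.

Stack the samples of machine $j$ as $Z=(U,\mathbf y)\in\mathbb R^{n\times(d_1+1)}$. Stack its noise vectors $e$ as $\Xi\in\mathbb R^{n\times d_2}$. The score for $t$ at $t=0$ is $\Xi^\top Zh$. The score of a message is the conditional expectation of the full score. So the Fisher information of $M_j$ given $\omega$ has mean trace
$$J_j(\alpha,\Gamma)=\mathbb E\big\|\mathbb E[\Xi^\top Zh\mid M_j,\omega]\big\|^2 .$$

**Step 1: the posterior of the weights $Zh$.** Give $\alpha$ the prior $\Pi$ with density proportional to
$$(1+\rho^2+\|\alpha\|^2)^{-n/2}\exp\{-d_1\|\alpha\|^2/(2A)\}.$$
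The first factor decreases in $\|\alpha\|$. Hence $\mathbb E_\Pi\|\alpha\|^2\le A$ and $\Pi(\|\alpha\|^2\le2A)\ge1/2$.

That factor also cancels $\det(I+aa^\top)^{n/2}$ in the likelihood of $Z$. The posterior of $\alpha$ given $Z$ is therefore Gaussian, with density proportional to
$$\exp\{-\tfrac12\|\rho\mathbf y-U\alpha\|^2-d_1\|\alpha\|^2/(2A)\}.$$
Put $G=UU^\top/d_1$. Under this posterior, $U\alpha$ has covariance $AG(I+AG)^{-1}\preceq I$ and mean $\rho AG(I+AG)^{-1}\mathbf y$. Since $Zh=\mathbf y-U\alpha/\rho'$,
$$\operatorname{Cov}(Zh\mid Z)\preceq4\rho^{-2}I_n,\qquad \mu:=\mathbb E[Zh\mid Z]=(I-G)(I+AG)^{-1}\mathbf y. \tag{11}$$
The inequality $(1+Ax)^2\ge4Ax$ gives
$$\|\mu\|^2\le\frac1{4A}\,\mathbf y^\top(G-2I+G^{-1})\mathbf y .$$

Given $\alpha$, split $U$ along $\alpha$ and its orthogonal complement, so that $d_1G=u_\parallel u_\parallel^\top+U_\perp U_\perp^\top$. The matrix $U_\perp$ is standard Gaussian of size $n\times(d_1-1)$ and independent of $\mathbf y$. The entries of $u_\parallel$ and $\mathbf y$ have variance at most one. Using the mean of an inverse Wishart matrix for the second bound,
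$$\mathbb E\,\mathbf y^\top G\mathbf y\le\mathbb E\|\mathbf y\|^2+\frac{3n^2}{d_1},\qquad \mathbb E\,\mathbf y^\top G^{-1}\mathbf y\le\frac{d_1\,\mathbb E\|\mathbf y\|^2}{d_1-n-2}.$$
As $\mathbb E\|\mathbf y\|^2\le n$, it follows that
$$\mathbb E\|\mu\|^2\le\frac{3n^2}{2A(d_1-n-2)}. \tag{12}$$

**Step 2: the information in a message.** Fix $\Gamma$. The message is then a function of $(Z,\Xi,\omega)$ that does not involve $\alpha$. The same holds for $\bar\Xi=\mathbb E[\Xi\mid M_j,Z,\omega]$. Hence $\bar\Xi$ and $\alpha$ are conditionally independent given $Z$.

Let $g$ be a standard Gaussian vector, $F$ an event, and $m_F=\mathbb E[g\mid F]$. Jensen's inequality gives
$$e^{\|m_F\|^2}\le\mathbb E[e^{\langle m_F,g\rangle}\mid F]\le e^{\|m_F\|^2/2}/\mathbb P(F),$$
so $\|m_F\|^2\le2\log(1/\mathbb P(F))$. Apply this to each value of $M_j$, conditionally on $(Z,\omega)$. The entropy of $M_j$ is at most $B\log2$, so $\mathbb E\|\bar\Xi\|_F^2\le2B\log2$.

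Jensen's inequality also gives $\mathbb E\|\bar\Xi^\top\mu\|^2\le\mathbb E\|\Xi^\top\mu\|^2=d_2\,\mathbb E\|\mu\|^2$. By (11) and (12),
$$\int J_j(\alpha,\Gamma)\,\Pi(d\alpha)\le\mathbb E\|\bar\Xi^\top Zh\|^2\le\frac{6B}{\rho^2}+\frac{3d_2n^2}{2A(d_1-n-2)}=:J. \tag{13}$$
This holds for every $\Gamma$ and $j$.

**Step 3: posterior uncertainty at the center.** Put $\tau^2=\Delta/d_2$. Let $\Gamma$ have independent $N(0,\Lambda)$ rows, where
$$\Lambda=2\tau^2\operatorname{diag}(8A\rho^{-2}I_{d_1},\,1).$$
This law does not depend on $\alpha$. By (13) there is an $\alpha$ with $\|\alpha\|^2\le2A$ and $\sum_j\mathbb E_\Gamma J_j(\alpha,\Gamma)\le2sJ$. Fix it.

We have $\tau^2hh^\top\preceq\Lambda$. So we may write $\Gamma=\Gamma_0+th^\top$, where $t\sim N(0,\tau^2I_{d_2})$ is independent of the Gaussian matrix $\Gamma_0$.

Let $O=(M_1,\dots,M_s,\omega,\Gamma_0)$. Given $(t,\omega,\Gamma_0)$, the messages are independent, so their informations add. Each message probability is smooth in $t$, and is either always positive or identically zero. The multivariate van Trees inequality [8] bounds the Bayes risk below by $d_2^2$ divided by the sum of the mean information trace and the prior information trace. Thus
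$$\mathbb E\|t-\mathbb E[t\mid O]\|^2\ge\frac{d_2^2}{2sJ+d_2/\tau^2}\ge\frac\Delta2,$$
where the last step uses (8) with $c_3\le1/15$.

Let $t'$ be a conditionally independent copy of $t$ given $O$. Then $\mathbb E\|t-t'\|^2\ge\Delta$ and $\mathbb E\|t-t'\|^4\le16\,\mathbb E\|t\|^4\le48\Delta^2$. By the Paley–Zygmund inequality,
$$\mathbb P(\|t-t'\|^2\ge\Delta/2)\ge1/192.$$

Call $t$ *regular* if, with $(W,\beta)=\Gamma_0+th^\top$,
$$\max(\|t\|^2,\|\beta\|^2)\le C_3\Delta,\qquad\|W\|^2\le C_3\Delta A\rho^{-2}(1+d_1/d_2).$$
A standard Gaussian $d_2\times d_1$ matrix has expected squared norm $O(d_1+d_2)$. By Markov's inequality, a large absolute $C_3$ makes $t$ regular with probability at least $0.999$.

Take $c_3\le1/(900C_3)$. Regularity then implies (9) and $\|t\|,\|\beta\|\le\rho/30$. With probability at least $0.003$, both $t$ and $t'$ are regular and $\|t-t'\|^2\ge\Delta/2$.

**Step 4: prediction error.** Work on this last event. Let $P,f$ and $P',f'$ be the laws and regression functions for $t$ and $t'$.

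The variable $h^\top\zeta=a^\top\zeta/\rho'-y/A$ has variance at most $9/\rho^2$. Hence
$$\mathrm{KL}(P,P')\le\frac{9\|t-t'\|^2}{2\rho^2}\le\frac1{50},$$
and Pinsker's inequality gives $\mathrm{TV}(P,P')\le1/10$.

By (7), the coefficient of $v$ in $f$ is $\beta/(1+\rho^2+\|\beta\|^2)$. On the ball $\|\beta\|\le1/30$, this map has a symmetric Jacobian that is at least $I/3$. Under $P$, the difference $f-f'$ is centered Gaussian. Its component in $e$ alone has standard deviation at least $\|t-t'\|/3\ge\sqrt\Delta/5$. Therefore $P(|f-f'|>\sqrt\Delta/10)\ge0.6$, and
$$P(|\hat f-f|>\sqrt\Delta/20)+P'(|\hat f-f'|>\sqrt\Delta/20)\ge1/2 .$$

The output $\hat f$ is a function of $O$, and $(O,t)$ and $(O,t')$ have the same law. So (9) and (10) hold together with probability at least $0.0015$. Averaging over $\Gamma$ gives a fixed $\Gamma$ with the required properties. ∎

## 5. Proofs of Theorems 2 and 3

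### Proof of Theorem 3

Take $\rho=1$, $d_2=\lfloor\varepsilon d/2\rfloor$ and $d_1=d-d_2$. For large $d$, both $d_2$ and $d_1-n-2$ are at least $\varepsilon d/4$.

The joint covariance of $(\zeta,v)$ has norm at most $(1+\|\Gamma\|)^2$. Its inverse has norm at most $2+\|a\|^2+\|\Gamma\|^2$, as the density shows. Under (9), both bounds are at most $C_\varepsilon A$.

The covariance of $X=(u,v)$ is a principal submatrix of the joint covariance. So the choice $A=\kappa/C_\varepsilon$ places the law in $\mathcal G(d,\kappa)$. Take equality in (8). By (10), the risk is at least $10^{-3}\Delta/1600$, which is the claimed bound. ∎

### Proof of Theorem 2

We embed the Gaussian model in the unit ball and let it occur with probability $\pi$. In this proof $\lesssim$ hides absolute constants.

**Parameters.** For a small fixed $\delta>0$, put
$$\lambda=\lambda_*N^\delta,\qquad A=N^{3\delta},\qquad \pi=n^{\gamma-1},\qquad \rho^2=\frac{(An)^{-2r}}{\pi},\qquad \Delta=\frac{\lambda^{2r}}{\pi},$$
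$$n_1=\lceil2n^\gamma\rceil,\qquad d_1=2n_1+2,\qquad d_2=\lceil\lambda^{-\gamma}\rceil .$$
Choose $\delta<\varepsilon/6$ so small that $An\lambda\to0$. This is possible because $\nu<1/(2r+\gamma)$. Then $d_1\asymp\pi n\lesssim d_2$. Also $\rho^2\le n^{1-\gamma-2r}$ tends to zero polynomially.

We will apply Proposition 6 with local sample size $n_1$. Since $N\lambda^{2r+\gamma}\le N^{2\delta}$,
$$\frac\Delta{\rho^2}=(An\lambda)^{2r}\to0,\qquad\frac{\Delta sB}{\rho^2d_2^2}\le N^{6\delta-\varepsilon},\qquad\frac{\Delta sn_1^2}{Ad_2(d_1-n_1-2)}\lesssim N^{-\delta}.$$
So (8) holds for large $N$.

**The law.** Let $(\alpha,\Gamma)$ satisfy (9), so that $\|\Gamma\|^2\lesssim A$. For a small absolute constant $c_4$, define
$$x=c_4\big(u/\sqrt{d_1},\ \sqrt{\lambda/\pi}\,v\big)=T\zeta+c_4\big(0,\sqrt{\lambda/\pi}\,e\big).$$
The matrix $T$ defined by this identity has $\|T\|^2\lesssim c_4^2(1/d_1+\lambda A/\pi)\lesssim c_4^2/d_1$. Also $\lambda d_2/\pi\le2(n\lambda)^{1-\gamma}\le2$. Therefore
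$$\|x\|^2\lesssim c_4^2\big(\|\zeta\|^2/d_1+\|e\|^2/d_2\big).$$

Write $f=f_1+f_2$ according to the two terms in the numerator of (7). Since $\alpha^\top u=\rho y-a^\top\zeta$ and $v-Wu=\beta y+e$, these are centered Gaussian variables with variances $O(\rho^2)$ and $O(\Delta)$. Gaussian tail bounds show that the event $F=\{\|x\|\le1,\ |f|\le1\}$ fails with probability at most $e^{-N^{c'}}$, for some $c'>0$. This event is determined by $x$.

Let $Q$ be the following law. With probability $\pi$, draw $(x,y)$ conditioned on $F$. Otherwise output $(0,0)$. Its regression function is $f$, regarded as a linear function of $x$, and $\mathbb E_Q[Y^2\mid X]\le2$.

**Capacity.** We have
$$\mathbb E_QXX^\top\preceq2\pi TT^\top+2c_4^2\lambda I_{d_1+d_2}.$$
So $L$ has at most $d_1+1$ eigenvalues of size $O(1/n)$, and its other nonzero eigenvalues, at most $d_2$ in number, are $O(\lambda)$. Using $\min(1,x)\le x^\gamma$,
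$$\mathcal N(\mu)\lesssim d_1(n\mu)^{-\gamma}+d_2(\lambda/\mu)^\gamma\lesssim\mu^{-\gamma}.$$

**Source condition.** Any $\varphi\in\mathcal H$ equals $L^{1/2}\varphi_0$ in $L^2$, with $\|\varphi_0\|\le\|\varphi\|_{\mathcal H}$. By Hölder's inequality in the eigenbasis, $\varphi=L^rg$ with
$$\|g\|\le\|\varphi\|^{1-2r}\|\varphi\|_{\mathcal H}^{2r}.$$
Here the $\mathcal H$-norm is the Euclidean norm of the coefficient vector in $x$. By (7) and (9),
$$\|f_1\|^2\lesssim\pi\rho^2=(An)^{-2r},\qquad\|f_1\|_{\mathcal H}^2\lesssim\rho^2Ad_1\lesssim(An)^{1-2r},$$
$$\|f_2\|^2\lesssim\pi\Delta=\lambda^{2r},\qquad\|f_2\|_{\mathcal H}^2\lesssim\Delta(\pi/\lambda+Ad_1)\lesssim\lambda^{2r-1}.$$
For both functions the corresponding $g$ has norm $O(1)$. Hence $Q\in\mathcal P(r,\gamma)$ when $C_0$ is large enough.

**Reduction.** Given a protocol for the kernel problem, we build one for the Gaussian problem with $n_1$ samples per machine. Each machine uses the seed to toss $n$ coins with success probability $\pi$. It fills the successful positions with its transformed samples $(x,y)$, and the others with $(0,0)$. If it runs out of samples, or if $\|x\|>1$, it also uses $(0,0)$. It then runs the kernel protocol. The center extends its output by zero outside the unit ball.

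By a binomial tail bound, the simulated data are within total variation distance
$$s\,e^{-n^\gamma/3}+Ne^{-N^{c'}}=o(1)$$
of $Q^{\otimes N}$, uniformly over (9).

Choose $(\alpha,\Gamma)$ by Proposition 6. With probability at least $10^{-3}-o(1)$ under $Q$, the output satisfies (10). In that case
$$\|\hat f-f\|^2_{L^2(Q_X)}\ge\pi\Big(\frac14-o(1)\Big)\frac{\Delta}{400}\gtrsim\lambda^{2r}=\lambda_*^{2r}N^{2r\delta}.$$
This proves the theorem with $c=r\delta$. ∎

## References

1. Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. *NeurIPS*, 2015.
2. A. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.*, 2023.
3. L. Barnes, Y. Han, A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. *JMLR*, 2020.
4. T. Brailovskaya, R. van Handel. Universality and sharp matrix concentration inequalities. *GAFA*, 2024.
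5. M. Braverman, A. Garg, T. Ma, H. Nguyen, D. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. *STOC*, 2016.
6. A. Caponnetto, E. De Vito. Optimal rates for the regularized least-squares algorithm. *Found. Comput. Math.*, 2007.
7. X. Chang, S.-B. Lin, D.-X. Zhou. Distributed semi-supervised learning with kernel ridge regression. *JMLR*, 2017.
8. R. Gill, B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1995.
9. P. Jain, S. Kakade, R. Kidambi, P. Netrapalli, A. Sidford. Parallelizing stochastic gradient descent for least squares regression. *JMLR*, 2018.
10. V. Koltchinskii, K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli*, 2017.
11. J. Lee, Q. Liu, Y. Sun, J. Taylor. Communication-efficient sparse regression. *JMLR*, 2017.
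12. J. Lin, V. Cevher. Optimal convergence for distributed learning with stochastic gradient methods and spectral algorithms. *JMLR*, 2020.
13. S.-B. Lin, X. Guo, D.-X. Zhou. Distributed learning with regularized least squares. *JMLR*, 2017.
14. S.-B. Lin, D. Wang, D.-X. Zhou. Distributed kernel ridge regression with communications. *JMLR*, 2020.
15. M. Liu, Z. Shang, G. Cheng. How many machines can we use in parallel computing for kernel ridge regression? arXiv:1805.09948.
16. J.-Y. Meng, Z.-C. Guo, Y. Mao. Generalization analysis of distributed kernel-based robust gradient descent algorithms. arXiv:2609.11712.
17. N. Mücke, G. Blanchard. Parallelizing spectrally regularized kernel algorithms. *JMLR*, 2018.
18. N. Mücke, G. Neu, L. Rosasco. Beating SGD saturation with tail-averaging and minibatching. *NeurIPS*, 2019.
19. A. Rudi, L. Rosasco. Generalization properties of learning with random features. *NeurIPS*, 2017.
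20. Z. Shang, G. Cheng. Computational limits of a distributed algorithm for smoothing spline. *JMLR*, 2017.
21. B. Szabó, H. van Zanten. Adaptive distributed methods under communication constraints. *Ann. Statist.*, 2020.
22. Y. Zhang, J. Duchi, M. Jordan, M. Wainwright. Information-theoretic lower bounds for distributed statistical estimation with communication constraints. *NeurIPS*, 2013.
23. Y. Zhang, J. Duchi, M. Wainwright. Divide and conquer kernel ridge regression. *JMLR*, 2015.
24. Y. Zhu, J. Lafferty. Distributed nonparametric regression under communication constraints. *ICML*, 2018.
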